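# A one-parameter family of supergravity backgrounds for the deformed AdS₅×S⁵ supercoset model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study type IIB solutions with the metric and $B$-field of the $\kappa$-deformed AdS₅×S⁵ supercoset model. For every $\kappa>0$ we construct a one-parameter family of inequivalent real solutions. They are smooth for $\rho<1/\kappa$, and each defines a classically integrable string. They come from a unimodular $R$-matrix that is not of Drinfeld–Jimbo type. The dilaton is an elementary $4\times4$ determinant, and the RR bispinor is given in closed form. Together with the known backgrounds of the fermionic Dynkin diagram, they exhaust the supergravity backgrounds of Yang–Baxter supercosets with the standard bosonic $R$-matrix. We also prove that the two dilatons proposed in arXiv:1411.1066 cannot be supported by any real RR fluxes.

## 1 Introduction

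The AdS₅×S⁵ superstring has an integrable deformation with parameter $\kappa=2\eta/(1-\eta^2)$ [1]. To interpret it as a string theory, one has to complete its metric and $B$-field to a supergravity solution. These fields are [2]

$$
\begin{aligned}
ds^2={}&f\Big[-(1+\rho^2)dt^2+\frac{d\rho^2}{1+\rho^2}\Big]+v\rho^2(d\zeta^2+c_\zeta^2d\psi_1^2)+\bar\rho^2d\psi_2^2\\
&+\tilde f\Big[(1-r^2)d\varphi^2+\frac{dr^2}{1-r^2}\Big]+\tilde vr^2(d\theta^2+c_\theta^2d\phi_1^2)+\bar r^2d\phi_2^2,\\
B={}&\kappa v\rho^4s_\zeta c_\zeta\,d\psi_1\wedge d\zeta-\kappa\tilde vr^4s_\theta c_\theta\,d\phi_1\wedge d\theta .
\end{aligned}\tag{1.1}
$$

Here $s_x=\sin x$, $c_x=\cos x$, $\bar\rho=\rho s_\zeta$, $\bar r=rs_\theta$, and

$$
f^{-1}=1-\kappa^2\rho^2,\quad \tilde f^{-1}=1+\kappa^2r^2,\quad v^{-1}=1+\kappa^2\rho^2\bar\rho^2,\quad \tilde v^{-1}=1+\kappa^2r^2\bar r^2 .
$$

We take $\kappa>0$ and work in the region $\rho<1/\kappa$, which is bounded by the curvature singularity. We describe a dilaton, up to an additive constant, by a function $P$:

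$$
e^{2\Phi}=f\tilde f\,v\tilde v\,P . \tag{1.2}
$$

Lunin, Roiban and Tseytlin [3] solved the analogous problem for AdS₂×S² and found a family with a free parameter $a$. For AdS₅×S⁵ they found two solutions of the scalar equations,

$$
\begin{aligned}
P_{a=0}&=(1-\kappa^2\rho^2r^2)^2(1-\kappa^2\bar\rho^2\bar r^2)^2,\\
P_{a=1}&=\big[1+\kappa^2(r^2-\bar\rho^2+\bar\rho^2r^2)\big]^2\big[1+\kappa^2(\bar r^2-\rho^2+\rho^2\bar r^2)\big]^2 .
\end{aligned}\tag{1.3}
$$

They showed that, in a T-dual frame, a 5-form flux alone cannot support these dilatons. They expected that several RR fields would, and that a one-parameter family would join the two solutions.

The RR couplings of the original model were later found to violate the supergravity equations [4] and to obey generalized ones [5]. Borsato and Wulff [6] showed that the model gives a supergravity solution when its $R$-matrix is unimodular. Hoare and Seibold [7] then obtained a complete solution with the fields (1.1) from the Drinfeld–Jimbo $R$-matrix of the fully fermionic Dynkin diagram. The AdS₃×S³ case was treated in [8]. These backgrounds have no free parameter once the metric is fixed. To our knowledge, both the existence of a nontrivial continuous family for (1.1) and the status of (1.3) have remained open.

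We settle both questions.

1. There is a family of real, smooth, integrable type IIB backgrounds with the fields (1.1), labelled by an angle $\gamma$. Its dilaton is (2.10) and its RR fields are (2.9). The members with $0\le\gamma\le\pi/4$ are inequivalent to each other and to the solution of [7].
2. Neither dilaton in (1.3) is part of a real type IIB solution with the fields (1.1). No ansatz or symmetry is assumed for the RR fields.

The new dilaton depends on three of the six isometric coordinates of the metric. For $\gamma=0$ and particular values of these coordinates it equals the $a=0$ dilaton.

Our $R$-matrix is built from a non-standard solution on $\mathfrak{gl}(1|1)$ by the usual extension from a Levi subalgebra (see, e.g., [9]). Karaali [10] observed that superalgebras admit $r$-matrices outside the Belavin–Drinfeld scheme, and the bialgebra structures on $\mathfrak{gl}(1|1)$ were studied in [11]. Complex dilatons depending on $t\pm\varphi$ appeared for related lower-dimensional metrics in [12].

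In section 2 we construct the family, using the general theorem of [6]. In section 3 we prove the second statement directly from the field equations. Section 4 contains some comments. Appendix A evaluates the fermionic determinant, and appendix B gives an independent check of the dilaton.

## 2 One-parameter family of solutions

We shall use the following results. Let $R$ be a real, parity-preserving operator on $\mathfrak{psu}(2,2|4)$ that is antisymmetric with respect to the supertrace and obeys

$$
[Rx,Ry]-R\big([Rx,y]+[x,Ry]\big)=[x,y]. \tag{2.1}
$$

Then the deformed supercoset model is classically integrable [1]. With $P^{(n)}$ the $\mathbb Z_4$ projectors and $R_g=\mathrm{Ad}_g^{-1}R\,\mathrm{Ad}_g$, define

$$
O_\pm=1\pm\kappa R_gP^{(2)}-\eta R_g\,(P^{(1)}-P^{(3)}).
$$

Suppose also that $R$ is unimodular, meaning $\mathrm{STr}(R\,\mathrm{ad}_x)=0$ for all $x$. Then, wherever $O_\pm$ are invertible, the target space is a real type IIB solution with [6]

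$$
e^{-2\Phi}=\mathrm{sdet}\,O_+,\qquad 
\mathcal S^{1\alpha2\beta}=8i\Big[\mathrm{Ad}_h\Big(1+\frac{2}{1-\eta^2}-4O_+^{-1}\Big)\Big]^{1\alpha}{}_{1\delta}\,\widehat{\mathcal K}^{1\delta2\beta}. \tag{2.2}
$$

Here $\widehat{\mathcal K}$ is the inverse of the supertrace form. The Lorentz transformation $h$ is defined by $P^{(2)}O_-^{-1}O_+P^{(2)}=\mathrm{Ad}_h^{-1}P^{(2)}$. The RR fields are read off from

$$
\mathcal S=-e^\Phi\Big(i\sigma_2\gamma^aF_a+\tfrac1{3!}\sigma_1\gamma^{abc}F_{abc}+\tfrac1{2\cdot5!}i\sigma_2\gamma^{abcde}F_{abcde}\Big).
$$

### 2.1 The $R$-matrix

We use $8\times8$ supermatrices [13] with even indices $j=1,\dots,4$ and odd indices $j'=1',\dots,4'$. A real odd element has upper right block $\Theta$ and lower left block $-\Theta^\dagger\Sigma$, where $\Sigma=\mathrm{diag}(1,1,-1,-1)$.

On $\mathfrak{su}(2,2)\oplus\mathfrak{su}(4)$ we take the standard operator of [1, 2]. It multiplies entries above, on and below the diagonal by $-i$, $0$ and $+i$. On the odd part we set

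$$
(R_\gamma\Theta)_{jl}=\begin{cases}-i\,\Theta_{jl},& j<l,\\ \ ie^{i\gamma}\,\bar\Theta_{jj},& j=l,\\ +i\,\Theta_{jl},& j>l.\end{cases}\tag{2.3}
$$

This operator is real by construction. After complexification the middle line becomes

$$
R_\gamma E_{jj'}=c_jE_{j'j},\qquad R_\gamma E_{j'j}=c_j^{-1}E_{jj'},\qquad c_j=i\Sigma_{jj}e^{-i\gamma}, \tag{2.4}
$$

so it exchanges four odd roots with their negatives. On the plane of each entry $\Theta_{jl}$ the supertrace is a symplectic form and $R_\gamma$ is traceless. Hence $R_\gamma$ is antisymmetric.

To verify (2.1), give both $j$ and $j'$ the level $j$. Then $\mathfrak{gl}(4|4)=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n_+$. Here $\mathfrak l=\mathfrak{gl}(1|1)^4$ is spanned by the $E_{AB}$ with indices of equal level, and $\mathfrak n_+$ by those with $B$ of higher level than $A$. We have $R_\gamma=\mp i$ on $\mathfrak n_\pm$, $R_\gamma\mathfrak l\subset\mathfrak l$ and $[\mathfrak l,\mathfrak n_\pm]\subset\mathfrak n_\pm$. Substitution shows that (2.1) holds whenever one argument lies in $\mathfrak n_\pm$. Within $\mathfrak l$ there are two nontrivial cases.

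* Let $x$ be diagonal and $y$ an odd root vector. Then $R_\gamma y$ has the opposite weight and $R_\gamma^2y=y$. Thus $-R_\gamma[x,R_\gamma y]=[x,y]$.
* Let $x$ and $y$ be odd. All brackets are then diagonal, so the middle term of (2.1) vanishes. The map (2.4) preserves the only nonzero anticommutators, $\{E_{jj'},E_{j'j}\}$. Thus $[R_\gamma x,R_\gamma y]=[x,y]$.

Since $R_\gamma$ annihilates diagonal matrices and its image has zero diagonal, it descends to $\mathfrak{psu}(2,2|4)$.

For unimodularity, write $RE_{AB}=-is_{AB}E_{AB}$ on the entries where $R$ acts diagonally, and put $s_{AB}=0$ on the exchanged ones. Only even $x$ contribute to the supertrace. For these, $\mathrm{ad}_x$ does not mix the two odd blocks, so the exchanged entries drop out:

$$
\mathrm{STr}(R\,\mathrm{ad}_x)=-2i\sum_A(-1)^{|A|}x_{AA}\,u_A,\qquad u_A=\sum_B(-1)^{|B|}s_{AB}. \tag{2.5}
$$

For $R_\gamma$ the sign $s_{AB}$ depends only on the levels. Each level contains one even and one odd index, so every $u_A$ vanishes. Therefore $R_\gamma$ is unimodular.

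### 2.2 Complete solutions

Let $\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ and $K=\mathrm{diag}(\epsilon,\epsilon)$. A bosonic coset element $g=\mathrm{diag}(g_A,g_S)$ is labelled by $\mathcal X=(g_A^{-1})^tKg_A^{-1}$ and $\mathcal Y=g_SKg_S^t$. Put

$$
(X_1,X_2,X_3)=(\sqrt{1+\rho^2},\rho c_\zeta,\rho s_\zeta),\qquad (Y_1,Y_2,Y_3)=(\sqrt{1-r^2},rc_\theta,rs_\theta).
$$

When the six isometric coordinates vanish we take

$$
\begin{gathered}
\mathcal X=\begin{pmatrix}X_1\epsilon&\Xi\\-\Xi^t&X_1\epsilon\end{pmatrix},\qquad 
\mathcal Y=\begin{pmatrix}Y_1\epsilon&\Upsilon\\-\Upsilon&Y_1\epsilon\end{pmatrix},\\
\Xi=\begin{pmatrix}X_2&X_3\\-X_3&X_2\end{pmatrix},\qquad 
\Upsilon=\begin{pmatrix}Y_2&Y_3\\Y_3&-Y_2\end{pmatrix}.
\end{gathered}\tag{2.6}
$$

They are restored by $g_A\to e^{i\alpha}g_A$ and $g_S\to e^{i\beta}g_S$, where

$$
\alpha=\tfrac12\,\mathrm{diag}(t+\psi_1+\psi_2,\ t-\psi_1-\psi_2,\ -t+\psi_1-\psi_2,\ -t-\psi_1+\psi_2)
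$$

and $\beta$ is the same expression in $(\varphi,\phi_1,\phi_2)$.

The metric, the $B$-field and $h$ depend only on the bosonic part of $R$, so they are those of [2, 4]. The coordinates above are the ones in (1.1). Indeed, the standard $R$-matrix defines on the sphere the bivector

$$
\pi=\pm\big(r\partial_r\wedge\partial_\varphi+\tan\theta\,\partial_\theta\wedge\partial_{\phi_1}\big),
$$

and its analytic continuation on AdS₅. With $G_0$ the undeformed metric, $G+B=(G_0^{-1}+\kappa\pi)^{-1}$ gives (1.1), up to an exact term in $B$ and the sign of $B$. That sign can be reversed by the symmetry $(B,F_3)\to-(B,F_3)$. The bosonic block of $O_\pm$ has determinant $\det(1+\kappa\pi G_0)=(f\tilde fv\tilde v)^{-1}$. By (1.2) and (2.2), $P$ is therefore the determinant of the fermionic block.

Regard $\Theta$ as a vector in $\mathbb R^{32}$, and let $I$ be multiplication by $i$. Then

$$
R_\gamma=-I(1-2\Pi),
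$$

where $\Pi$ is the orthogonal projector onto the 16-dimensional real space

$$
L=\{\Theta\ \text{lower triangular},\ \ \Theta_{jj}\in e^{i\gamma/2}\,\mathbb R\}.
$$

The operator $\sigma=P^{(1)}-P^{(3)}$ acts as $\Theta\mapsto iK\Sigma\bar\Theta K^{-1}$. (The opposite sign convention would only shift $\gamma$ by $\pi$.) Both $\sigma$ and $\tau=I\sigma$ square to one and anticommute with $I$. With $\Pi_g=\mathrm{Ad}_g^{-1}\Pi\,\mathrm{Ad}_g$, on the odd part we have

$$
O_\pm=1+\eta\tau-2\eta I\,\Pi_g\sigma,\qquad \sigma(1+\eta\tau)^{-1}I=-\frac{\tau+\eta}{1-\eta^2}.
$$

Define $k=2\eta/(1+\eta^2)=\kappa/\sqrt{1+\kappa^2}$, and let $\mathcal Q=\Pi_g(1+k\tau)$ act on the image of $\Pi_g$. Since $\det(1+\eta\tau)=(1-\eta^2)^{16}$, the Woodbury identity gives

$$
\det O_+\big|_{\rm odd}=\text{const}\cdot\det\mathcal Q,\qquad
O_+^{-1}=\frac{1-\eta\tau+k(1-\eta\tau)\,I\mathcal Q^{-1}\Pi_g\,\sigma(1-\eta\tau)}{1-\eta^2}. \tag{2.7}
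$$

With respect to the invariant product $\mathrm{Re\,tr}\,\Theta^\dagger\Sigma\Theta'$, the operator $\mathcal Q$ represents the quadratic form

$$
Q(\Theta)=\mathrm{Re\,tr}\big(\Theta^\dagger\Sigma\Theta+k\,\Theta^t\mathcal X\Theta\mathcal Y\big),\qquad\Theta\in L. \tag{2.8}
$$

Projecting (2.7) onto grade one, where $P^{(1)}\tau P^{(1)}=0$, we find the RR fields:

$$
\mathcal S^{1\alpha2\beta}=-\frac{8i}{1-\eta^2}\Big[\mathrm{Ad}_h\Big(1+\eta^2+4k\,I(1+\eta I)\,\mathcal Q^{-1}\Pi_g\,(1+\eta I)\Big)\Big]^{1\alpha}{}_{1\delta}\,\widehat{\mathcal K}^{1\delta2\beta}. \tag{2.9}
$$

The determinant of (2.8) is evaluated in appendix A. Introduce

$$
\begin{gathered}
\chi_1=\varphi-t,\qquad \chi_2=\phi_1-\psi_1,\qquad \chi_3=\phi_2-\psi_2,\qquad s_j^\pm=\sin(\gamma\pm\chi_j),\\
m=kX_1Y_1,\qquad n_2=\kappa X_2Y_2,\qquad n_3=\kappa X_3Y_3,\qquad D=1-n_3^2,\\
\ell_1=1-\kappa^2\bar\rho^2r^2,\qquad \ell_2=1-\kappa^2\rho^2\bar r^2,\\
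\mu_\pm=mD\cos(\gamma\pm\chi_1)+n_2n_3\cos(\chi_2\pm\chi_3).
\end{gathered}
$$

The dilaton is then (1.2) with

$$
P_\gamma=\frac1{D^2}\det\begin{pmatrix}
\ell_1&\mu_+&n_2s_2^+&n_3\ell_1s_3^+\\
\mu_+&\ell_2&n_3\ell_2s_3^-&n_2s_2^-\\
n_2s_2^+&n_3\ell_2s_3^-&\ell_2&\mu_-\\
n_3\ell_1s_3^+&n_2s_2^-&\mu_-&\ell_1
\end{pmatrix}. \tag{2.10}
$$

Appendix A also shows that $P_\gamma>0$ for $\rho<1/\kappa$. Thus $O_\pm$ are invertible there, and (1.1), (2.9) and (2.10) form a smooth real type IIB solution in the whole region.

### 2.3 Symmetries and limits of the solution

The operator $R_\gamma$ commutes with the torus $\alpha=\beta$. The full solution is therefore invariant under $\partial_t+\partial_\varphi$, $\partial_{\psi_1}+\partial_{\phi_1}$ and $\partial_{\psi_2}+\partial_{\phi_2}$. As $\kappa\to0$ it reduces to AdS₅×S⁵ for every $\gamma$.

We now show that $\gamma$ cannot be removed by a change of coordinates. Call two solutions equivalent if a diffeomorphism matches their metrics, matches $H=dB$ up to sign, and matches $\Phi$ up to a constant.

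Up to signs, the two orthonormal components of $H$ are

$$
4\kappa v\bar\rho\sqrt{(1+\rho^2)/f},\qquad 4\kappa\tilde v\bar r\sqrt{(1-r^2)/\tilde f}.
$$

So $H$ vanishes on two six-manifolds, which meet along $\mathcal M=\{\bar\rho=\bar r=0,\ r=1\}$. The metric induced on $\mathcal M$ has scalar curvature

$$
-6+2\kappa^2-4\kappa^2\,\frac{1+\kappa^2\rho^4}{1-\kappa^2\rho^2},
$$

which is strictly monotonic in $\rho$. Any equivalence thus preserves each level set of $\rho$ in $\mathcal M$.

On $\mathcal M$ we have $m=n_3=0$ and $\ell_1=\ell_2=1$, so

$$
P_\gamma\big|_{\mathcal M}=\big[1-\kappa^2\rho^2\sin^2(\gamma+\chi_2)\big]\big[1-\kappa^2\rho^2\sin^2(\gamma-\chi_2)\big]. \tag{2.11}
$$

On a level set, $\max\Phi-\min\Phi=\kappa^2\rho^2|\cos2\gamma|+O(\rho^4)$. Hence $|\cos2\gamma|$ is an invariant, and the solutions with $0\le\gamma\le\pi/4$ are pairwise inequivalent.

The function (2.11) depends on $\chi_2$ for every $\gamma$. A Drinfeld–Jimbo $R$-matrix commutes with the whole Cartan torus, so its dilaton is constant on these level sets. No member of the family is therefore equivalent to the background of [7].

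Finally, take $\gamma=0$ and $\chi_1=\chi_2=\chi_3=\pi/2$, so that $s_j^\pm=\pm1$ and $\mu_\pm=\mp n_2n_3$. In (2.10), subtract $n_3$ times the first row from the fourth and add $n_3$ times the second row to the third. The determinant becomes $D^2(\ell_1\ell_2-n_2^2)^2$. Since $\ell_1\ell_2-n_2^2=D(1-\kappa^2\rho^2r^2)$,

$$
P_{\gamma=0}\big|_{\chi_j=\pi/2}=P_{a=0}. \tag{2.12}
$$

### 2.4 Choice of $R$

No further unimodular choices are available. Let $R$ be any real antisymmetric solution of (2.1) with the standard bosonic part.

For $x$ in the Cartan subalgebra, (2.1) reads $R\,\mathrm{ad}_xR=-\mathrm{ad}_x$. On the odd part, $R$ therefore commutes with $\mathrm{ad}_x^{-1}\mathrm{ad}_{x'}$ for generic $x$ and all Cartan elements $x'$. The weights $\alpha_j-\beta_l$ are pairwise non-proportional, so $R$ acts on each entry $z=\Theta_{jl}$ separately.

Antisymmetry gives $Rz=-isz+c\bar z$ with $s$ real. The relation $RIR=-I$ then gives $sc=0$ and $s^2+|c|^2=1$. Thus $s=s_{jl}\in\{0,\pm1\}$, and in (2.5)

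$$
u_j=5-2j-\sum_ls_{jl},\qquad u_{l'}=-(5-2l)-\sum_js_{jl}.
$$

Unimodularity requires all eight numbers to be equal. Summing $u_j-u_{j'}$ over $j\le n$ gives

$$
\sum_{j\le n<l}s_{jl}-\sum_{l\le n<j}s_{jl}=2n(4-n),\qquad n=1,2,3 .
$$

The right-hand side is the number of terms on the left. Hence $s_{jl}=\mathrm{sgn}(l-j)$ for $j\ne l$. Then $u_j=-s_{jj}$, so the four $s_{jj}$ are equal.

The values $s_{jj}=\pm1$ give the two Drinfeld–Jimbo operators of the fermionic Dynkin diagram, the class found in [7]. The value $0$ gives (2.3) with four independent phases, which can be made equal by shifting the isometric coordinates.

## 3 Non-existence of RR fluxes for the $a=0$ and $a=1$ dilatons

Let $F=F_1+F_3+F_5+F_7+F_9$ be the real RR polyform, with $F_{10-n}=\pm\star F_n$. We shall use only $dF=H\wedge F$ and the Einstein equation

$$
T_{mn}\equiv R_{mn}+2\nabla_m\nabla_n\Phi-\tfrac14H_{mpq}H_n{}^{pq}=\tfrac14e^{2\Phi}\langle\iota_mF,\iota_nF\rangle . \tag{3.1}
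$$

We assume that a smooth solution $F$ exists for $\rho<1/\kappa$ and derive a contradiction.

### 3.1 Relation between the two dilatons

Put $\lambda=1+\kappa^2$, $p=(1-r^2)\tilde f$ and $q=\bar r^2$. The sphere part of (1.1) has

$$
\begin{gathered}
G^{pp}=4p(1-p)(1+\kappa^2p),\qquad G^{qq}=4q(1-q)(1+\kappa^2q),\qquad G^{pq}=-4\lambda pq,\\
G_{\varphi\varphi}=p,\qquad G_{\phi_2\phi_2}=q,\qquad G_{\phi_1\phi_1}=(1-p-q-\kappa^2pq)/N,
\end{gathered}
$$

where $N=1+\kappa^2(p+q-pq)$. Its three-form is a constant multiple of $N^{-2}dp\wedge dq\wedge d\phi_1$. The map $p\leftrightarrow q$, $\varphi\leftrightarrow\phi_2$, $\phi_1\to-\phi_1$ therefore preserves $G$ and $H$. It is the analogue of the angle swap on S³ noted in [3].

In these coordinates

$$
e^{-2\Phi}\big|_{a=0}\propto\frac{N}{fv\,[1-\kappa^2\rho^2+\kappa^2(1+\rho^2)p]^2\,[1-\kappa^2\bar\rho^2q]^2}.
$$

The $a=1$ dilaton is the same expression with $p\leftrightarrow q$. It is thus enough to treat $a=0$.

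### 3.2 Constraints from the stress tensor

In an orthonormal frame, $F=e^0\wedge E\pm\star_9E$, where $E$ is an even spatial polyform and the sign depends on the degree. Equation (3.1) gives

$$
T_{00}=\tfrac14e^{2\Phi}|E|^2,\qquad T_{00}\delta_{ij}-T_{ij}=\tfrac12e^{2\Phi}\langle\iota_iE,\iota_jE\rangle . \tag{3.2}
$$

The directions $A=t,\varphi$ are orthogonal Killing directions along which $H$ has no legs. For them,

$$
T^A{}_A=-\tfrac12e^{2\Phi}\nabla^m\big(e^{-2\Phi}\partial_m\log|G_{AA}|\big)\qquad\text{(no sum)}.
$$

Using $e^{-2\Phi}\sqrt{-G}=\rho^3r^3s_\zeta c_\zeta s_\theta c_\theta/P$, we get

$$
-T^t{}_t=\lambda(4-\rho\,\partial_\rho\log P),\qquad T^\varphi{}_\varphi=\lambda(4-r\partial_r\log P).
$$

These are equal, because $P_{a=0}$ depends on $\rho$ and $r$ only through $\rho r$. Since $E$ is real, (3.2) forces $\iota_\varphi E=0$. Hence

$$
F=dt\wedge\mathcal A+d\varphi\wedge\mathcal B,\qquad \mathcal B=\pm\sqrt{-G_{\varphi\varphi}/G_{tt}}\ \star_8\mathcal A . \tag{3.3}
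$$

Fix any values of $t$ and $\varphi$. On the remaining Riemannian eight-manifold, $d\mathcal A=H\wedge\mathcal A$ and $d\mathcal B=H\wedge\mathcal B$. This is a linear elliptic system for the even polyform $\mathcal A$, whose pointwise norm is prescribed by (3.2).

### 3.3 Scaling limit

We magnify the corner where both factors of $P_{a=0}$ vanish:

$$
\begin{gathered}
1-r^2=\lambda\varepsilon^2y_1^2,\qquad 1-\kappa^2\rho^2=\lambda\varepsilon^2y_2^2,\qquad t=\kappa\varepsilon^2\hat t,\qquad \psi_2=\kappa\varepsilon w_1,\qquad\phi_2=\varepsilon w_2,\\
c_\zeta e^{i\psi_1}=\sqrt\lambda\,\varepsilon(x_1+ix_2),\qquad c_\theta e^{i\phi_1}=\sqrt\lambda\,\varepsilon(x_3+ix_4).
\end{gathered}
$$

Let $z^2=y_1^2+y_2^2$ and $\varrho^2=z^2+|x|^2$. As $\varepsilon\to0$ we have $H/\varepsilon^2\to0$ and, after a constant shift of $\Phi$,

$$
\frac{ds^2}{\varepsilon^2}\to-\frac{d\hat t^{\,2}}{y_2^2}+y_1^2d\varphi^2+dy^2+dx^2+dw^2,\qquad e^{-\Phi}\to y_2\Psi,\qquad\Psi=\frac1{z^2\varrho^2}. \tag{3.4}
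$$

The convergence is smooth on compact subsets of $\{y_1,y_2>0,\ x\in\mathbb R^4,\ w\in\mathbb R^2\}$.

Rescale each homogeneous component of $\mathcal A$ by the constant that keeps (3.2) valid. The rescaled forms are locally bounded, uniformly in $\varepsilon$. By interior elliptic estimates, a subsequence converges smoothly on compact sets. The limit, again called $\mathcal A$, obeys (3.2) and

$$
d\mathcal A=0,\qquad d(y_1y_2\star_8\mathcal A)=0 .
$$

For the background (3.4), $T_{00}=4(z^{-2}+\varrho^{-2})$, and $T_{ij}=-2\partial_i\partial_j\log\Psi$ along the eight flat directions. After a constant rescaling of $\mathcal A$, (3.2) becomes

$$
\begin{aligned}
|\mathcal A|^2&=2\Psi^2\Big(\frac1{z^2}+\frac1{\varrho^2}\Big),\\
\langle\iota_\bullet\mathcal A,\iota_\bullet\mathcal A\rangle&=\Psi^2\Big[\frac{dx^2+dw^2+2dz^2}{z^2}+\frac{dw^2+2d\varrho^2}{\varrho^2}\Big].
\end{aligned}\tag{3.5}
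$$

By the second line, $\mathcal A$ has no leg along the polar angle of the $y$-plane. Being closed, it is then independent of that angle. Write $\mathcal A=dz\wedge\mathsf a+\mathsf b$, where $\mathsf a$ and $\mathsf b$ are $z$-dependent forms on $\mathbb R^4\times\mathbb R^2$. The field equations include

$$
d_6\mathsf b=0,\qquad\partial_z\mathsf b=d_6\mathsf a,\qquad z^{-3}\partial_z(z^3\mathsf a)=-\sum_{j=1}^6\iota_j\partial_j\mathsf b . \tag{3.6}
$$

From (3.5) and (3.6),

$$
(\Delta_x+\mathcal L)\,\mathsf b=0,\qquad \mathcal L=\partial_z^2+\frac3z\partial_z+\Delta_w,\qquad |\mathsf b|^2=\frac{2|x|^2}{z^4\varrho^8}. \tag{3.7}
$$

### 3.4 The obstruction

We first show that (3.7) fixes the coordinate dependence of $\mathsf b$. Indices $i,j$ now run over the four $x$-directions.

The form $\mathsf b$ is real analytic and vanishes at $x=0$. Its expansion starts as

$$
\mathsf b=z^{-6}x_i\,\xi^i(z,w)+O(|x|^2),\qquad\langle\xi^i,\xi^j\rangle=2\delta^{ij}.
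$$

Decompose $\mathsf b$ into spherical harmonics in $x$. By (3.7), each component is determined recursively by its leading Taylor coefficient. The degree-zero component therefore vanishes, and the degree-one component is

$$
x_i\Big(1-\frac{|x|^2}{12}\mathcal L+\dots\Big)(z^{-6}\xi^i).
$$

Average $|\mathsf b|^2$ over the sphere of radius $|x|$. Different harmonics are orthogonal. We have $\mathcal Lz^{-6}=24z^{-8}$, and each $|\xi^i|$ is constant. The coefficient of $|x|^4$ in the average is thus

$$
-8z^{-14}+\frac{z^{-12}}{24}\sum_i|\nabla\xi^i|^2+(\text{a non-negative term from degree two}).
$$

According to (3.7) it must equal $-8z^{-14}$. Hence the $\xi^i$ are constant.

The function $x_i/(z^2\varrho^4)$ solves the differential equation in (3.7) and has leading term $x_iz^{-6}$. The degree-one component is therefore $x_i\xi^i/(z^2\varrho^4)$. It already accounts for the whole norm of $\mathsf b$, so

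$$
\mathsf b=\frac{x_i\,\xi^i}{z^2\varrho^4}. \tag{3.8}
$$

The rest is algebra. The condition $d_6\mathsf b=0$ gives $dx^j\wedge\xi^i+dx^i\wedge\xi^j=0$. Contracting with $\iota_j$, degree by degree, we find

$$
\xi^i=dx^i\wedge\Omega,\qquad\Omega=\Omega_0+\Omega_1+\Omega_2+\Omega_3,
$$

where $\Omega_n$ is a constant odd form with $n$ legs along $\mathbb R^4$.

At $x=0$, (3.5) gives $|\mathsf a|^2=\sum_i|\iota_i\mathsf a|^2=4z^{-10}$. In particular $z^3\mathsf a\to0$ at large $z$, and the last equation in (3.6) integrates to

$$
\mathsf a\big|_{x=0}=\frac1{2z^5}\sum_n(4-n)\,\Omega_n .
$$

The values of $\sum_i|\xi^i|^2$, $|\mathsf a|^2$ and $\sum_i|\iota_i\mathsf a|^2$ now read

$$
\sum_n(4-n)|\Omega_n|^2=8,\qquad\sum_n(4-n)^2|\Omega_n|^2=16,\qquad\sum_nn(4-n)^2|\Omega_n|^2=16 .
$$

Adding the last two equations and subtracting four times the first gives

$$
\sum_nn(3-n)(4-n)|\Omega_n|^2=0 .
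$$

Thus $\Omega_1=\Omega_2=0$ and $|\Omega_0|^2=2/3$. From $\langle\xi^i,\xi^j\rangle=2\delta^{ij}$ we obtain

$$
\langle dx^i\wedge\Omega_3,\ dx^j\wedge\Omega_3\rangle=\tfrac43\,\delta^{ij}. \tag{3.9}
$$

The four forms $dx^i\wedge\Omega_3$ are even and contain the volume form $d^4x$. They lie in the two-dimensional space spanned by $d^4x$ and $d^4x\wedge dw_1\wedge dw_2$. By (3.9) they are nonzero and mutually orthogonal, which is impossible.

Therefore no real RR fields complete (1.1) and either dilaton in (1.3) to a type IIB solution.

## 4 Some properties of the deformed backgrounds

The fields (1.1) admit a continuous family of integrable completions, as the lower-dimensional results of [3] suggested. The family does not pass through the dilatons (1.3), and its members break three of the six commuting isometries of the metric. Along the central cylinder $\rho=r=0$, for example, the string coupling oscillates:

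$$
e^{2\Phi}\propto\big[1+\kappa^2\sin^2(\gamma+\varphi-t)\big]\big[1+\kappa^2\sin^2(\gamma-\varphi+t)\big].
$$

By section 2.4, this symmetry breaking is unavoidable for a continuous family of Yang–Baxter supercosets with the standard bosonic $R$-matrix. We have not excluded other $U(1)^6$-invariant solutions that do not come from such supercosets. The argument of section 3 uses reality, so it does not apply to complex fluxes. The curvature singularity at $\rho=1/\kappa$ belongs to the metric and is present for every $\gamma$.

## Appendix A. The fermionic determinant

We move the isometric coordinates from $\mathcal X,\mathcal Y$ into $L$. Then (2.6) applies, and $\Theta_{jj}\in\nu_j\mathbb R$ with $\nu_j=e^{i\omega_j}$ and $\omega_j=\gamma/2+\beta_j-\alpha_j$. The combinations that occur are

$$
\begin{gathered}
\omega_1+\omega_2=\gamma+\chi_1,\qquad \omega_1+\omega_3=\gamma+\chi_2,\qquad \omega_1+\omega_4=\gamma+\chi_3,\\
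\textstyle\sum_j\omega_j=2\gamma,\qquad \omega_1-\omega_2=\chi_2+\chi_3,\qquad\omega_3-\omega_4=\chi_2-\chi_3 .
\end{gathered}
$$

**Reduction to eight variables.** Write $\Theta=\begin{pmatrix}U&0\\W&V\end{pmatrix}$ in $2\times2$ blocks. On such blocks define $(U,U')=\mathrm{Re\,tr}\,U^\dagger U'$ and $JU=\epsilon\bar U\epsilon^t$. The operator $J$ is a traceless orthogonal involution with $(U,JU)=2\,\mathrm{Re}\det U$.

Make the orthogonal change of variables $V'=\Xi\bar V\Upsilon/(\rho r)$ and $W'=\Xi\bar W\epsilon^t/\rho$. Set $\mathcal G=1-mJ$ and $\Delta=1-m^2$. Then (2.8) becomes

$$
Q=(U,\mathcal GU)-(V',\mathcal GV')-(W',(1+mJ)W')-2k\rho r(U,V')-2k(W',\,\rho Y_1U+rX_1JV').
$$

The block $W'$ is unconstrained, and $(1+mJ)^{-1}=\mathcal G/\Delta$. Eliminating $W'$ contributes $\Delta^4$ to the determinant and leaves

$$
\frac1\Delta\Big[u\,(U,\mathcal GU)-u'(V',\mathcal GV')-2k\rho r\,(U,\mathcal GV')\Big],\qquad u=1-k^2Y_1^2,\quad u'=1-k^2X_1^2 .
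$$

Here $U$ and $V'$ range over four-dimensional real subspaces $L_1$ and $L_2$. In orthonormal bases, let $G_1$ and $G_2$ be the restrictions of the form $\mathcal G$ to them, and let $C$ be its block between them. Then

$$
\det\mathcal Q=\Delta^{-4}\det G_1\,\det\big(uu'G_2+k^2\rho^2r^2\,C^tG_1^{-1}C\big). \tag{A.1}
$$

For $\rho<1/\kappa$ we have $u,u'>0$ and $0\le m<1$, so $\mathcal G$ is positive definite. Hence (A.1) is strictly positive.

Let $\hat G$ be the restriction of the form $1+mJ$ to $L_1^\perp$, and let $S:L_2\to L_1^\perp$ be the orthogonal projection. The Schur complement formula gives

$$
C^tG_1^{-1}C=G_2-\Delta\,S^t\hat G^{-1}S .
$$

We also have

$$
uu'+k^2\rho^2r^2=(1-k^2)\Delta,\qquad \det\hat G=\det G_1=1-m^2\cos^2(\omega_1+\omega_2).
$$

It follows that $\det\mathcal Q=(1-k^2)^4P_\gamma$, where $P_\gamma$ is the determinant of the form

$$
\begin{gathered}
\hat Q=(\hat U,(1+mJ)\hat U)+(V,(1+mJ)V)+2\kappa\,\mathrm{Re\,tr}\,\hat U^t\Xi V\Upsilon,\\
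\hat U=\begin{pmatrix}i\nu_1d_1&z_1\\0&-i\nu_2d_2\end{pmatrix}\in L_1^\perp,\qquad V=\begin{pmatrix}\nu_3d_3&0\\z_2&\nu_4d_4\end{pmatrix},
\end{gathered}
$$

in the variables $d_j\in\mathbb R$ and $z_1,z_2\in\mathbb C$.

**Reduction to four variables.** Multiplying out,

$$
\begin{aligned}
\hat Q={}&\sum_jd_j^2+2m\big[\cos(\gamma+\chi_1)d_1d_2+\cos(\gamma-\chi_1)d_3d_4\big]\\
&-2n_2(s_2^+d_1d_3+s_2^-d_2d_4)-2n_3(s_3^+d_1d_4+s_3^-d_2d_3)\\
&+|z_1|^2+|z_2|^2+2\,\mathrm{Re}\,(n_3z_1z_2+z_1j_1+z_2j_2),
\end{aligned}
$$

where

$$
j_1=\kappa(X_2Y_3\nu_3d_3-X_3Y_2\nu_4d_4),\qquad j_2=i\kappa(X_3Y_2\nu_1d_1-X_2Y_3\nu_2d_2).
$$

Eliminating $z_1$ and $z_2$ contributes $D^2$ to the determinant and replaces the last line of $\hat Q$ by

$$
-\frac1D\Big[|j_1|^2+|j_2|^2-2n_3\,\mathrm{Re}\,j_1j_2\Big].
$$

Multiply the remaining form by $D$ and reverse the signs of $d_3$ and $d_4$. Since $D-\kappa^2X_3^2Y_2^2=\ell_1$ and $D-\kappa^2X_2^2Y_3^2=\ell_2$, its matrix is the one in (2.10). The overall factor is $D^2\cdot D^{-4}$, which proves (2.10).

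## Appendix B. A check of the dilaton equation

As a test that does not use [6], we verify the dilaton equation at $r=0$, for all $\kappa$ and $\gamma$ and at every point of the deformed AdS₅.

In terms of $P^{-1/2}$ the dilaton equation is linear:

$$
\frac1{\sqrt{-G_0}}\,\partial_m\big(\sqrt{-G_0}\,G^{mn}\partial_nP^{-1/2}\big)+\mathcal V\,P^{-1/2}=0 .
$$

The potential $\mathcal V$ depends only on (1.1). The known solution $P_{a=0}$ fixes $\mathcal V|_{r=0}=-\kappa^2(8\rho^2+4\bar\rho^2)$.

Put $m_\pm=m\cos(\gamma\pm\chi_1)$ and $\Psi_0=[(1-m_+^2)(1-m_-^2)]^{-1/2}$. Near $r=0$, (2.10) has the form $P_\gamma=\Psi_0^{-2}(1+\delta+O(r^4))$, with $\delta$ quadratic in the four coordinates transverse to $r=0$. Let $\Delta_4$ be the flat Laplacian in these coordinates. At $r=0$ the equation reduces to

$$
\tfrac12\Delta_4\delta=\frac{\kappa^2\rho^2}{\Psi_0}\Big[\frac{(m\partial_m)^2+\partial_{\chi_1}^2}{m^2}-(m\partial_m+2)(m\partial_m+4)\Big]\Psi_0-4\kappa^2\bar\rho^2 .
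$$

Expanding (2.10) on the left and differentiating on the right, both sides equal

$$
2\kappa^2\rho^2\,\frac{m_+^2+m_-^2+m_+m_-\cos2\gamma-3}{(1-m_+^2)(1-m_-^2)}-4\kappa^2\bar\rho^2 .
$$
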